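# Complete symmetry of the kinetically driven Bose-Hubbard ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the hopping of a Bose-Hubbard ring oscillates rapidly about zero, the effective Hamiltonian acquires a hidden "π-reflection" symmetry, which has been used to explain why its level statistics depend on the parities of the particle number N and the ring length L. We prove that there is no other hidden symmetry. For every L ≥ 5 and every N above an explicit absolute constant, at any filling, each operator that commutes with the effective Hamiltonian for all driving amplitudes is a linear combination of products of translations, reflection and π-reflection. No locality or few-body form is assumed. This fixes the irreducible blocks in every momentum sector. For operators with algebraic matrix elements, one nonzero algebraic amplitude already suffices. We also determine the symmetries for an arbitrary zero-mean waveform.

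## I. Introduction

Periodic driving can produce effective Hamiltonians with symmetries that the undriven system lacks [1]. These symmetries shape the whole spectrum. A chaotic, time-reversal invariant Hamiltonian is expected to follow the Gaussian orthogonal ensemble (GOE) [2], but only within an irreducible block. An unresolved symmetry produces a superposition of spectra [3].

Kinetic driving [4], in which the hopping oscillates with zero mean, is a clear example. Mateos, Sols and Creffield [5] diagonalized its effective Hamiltonian in the reflection-even sector of zero momentum. They found two superposed GOEs when N and L are both even, and one otherwise. They traced this to the symmetry $a_k\to a_{\pi-k}$. Bai, Zhou, Lapierre and Ryu [6] later examined the resulting symmetry group, and detected its projective representations in numerical data for $(N,L)=(9,8)$. Roy and Sen [7] have related two-GOE statistics in driven spin chains to half-period symmetries.

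These works exhibit symmetries, and so give a lower bound on the number of blocks. The parity rule also needs an upper bound, for which the evidence has been numerical. Level statistics cannot exclude a small invariant subspace, or a splitting that first appears in a larger system. The question is natural for a flat-band model, since a lone particle cannot move and the Hilbert space might fragment. Proofs that the undriven chain lacks local conserved charges [8] concern a different Hamiltonian and only local operators.

In this work we prove the upper bound. Following Moudgalya and Motrunich [9], we define the symmetries of a family of Hamiltonians as its commutant, and we compute this commutant exactly. The family has only one parameter, so its local terms cannot be varied separately. We first determine how a symmetry acts on states in which almost all the bosons share one site. We then show that these states generate the whole Hilbert space.

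## II. Models

### A. Kinetic driving

We consider $N$ bosons on a ring of $L\ge5$ sites, with

$$H(t)=-J\cos(\omega t)\,K+UV,\qquad K=\sum_x(a_x^\dagger a_{x+1}+\mathrm{H.c.}),\qquad V=\sum_x\binom{n_x}{2},$$

and $U\neq0$. At high frequency and fixed $\kappa=J/\omega$, the effective Hamiltonian is [4,5]

$$H_{\rm eff}(\kappa)=U\sum_{f\ge0}\mathcal J_0(2\kappa f)\,X_f=U\sum_{m\ge0}\frac{(-\kappa^2/4)^m}{(m!)^2}\,A_m. \tag{1}$$

Here $X_f$ is the part of $V$ that scatters momenta $(k_3,k_4)$ into $(k_1,k_2)$ with

$$|\cos k_1+\cos k_2-\cos k_3-\cos k_4|=f,$$

and $A_m=\mathrm{ad}_K^{2m}V=\sum_f(2f)^{2m}X_f$, where $\mathrm{ad}_K=[K,\cdot\,]$.

By Vandermonde's determinant, the $A_m$ and the $X_f$ span the same space $\mathcal L$. Let $\mathcal A$ be the unital algebra generated by $\mathcal L$, and $\mathcal C$ its commutant. Since (1) is analytic in $\kappa$, an operator commutes with $H_{\rm eff}(\kappa)$ throughout an interval if and only if it belongs to $\mathcal C$.

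### B. Known symmetries

The translation $\mathcal T$ and the reflection $\mathcal R:x\to-x$ belong to $\mathcal C$. For even $L$ so does $\mathcal S=(-1)^{\sum_x xn_x}$, which commutes with $V$ and anticommutes with $K$. The π-reflection of Ref. [5] is $\mathcal{RS}$, and $\mathcal{ST}=(-1)^N\mathcal{TS}$. Thus $\mathcal C$ contains

$$\mathcal T^j\mathcal R^r\quad(L\text{ odd}),\qquad \mathcal T^j\mathcal R^r\mathcal S^s\quad(L\text{ even}), \tag{2}$$

with $0\le j<L$ and $r,s\in\{0,1\}$.

### C. Real-space form

We write Fock states as monomials $\prod_x z_x^{n_x}$, with $a_x^\dagger=z_x$ and $a_x=\partial_x$. The distance of site $x$ from site 0 is $|x|$. Since $[K,z_x]=z_{x+1}+z_{x-1}$ and $[K,\partial_x]=-\partial_{x+1}-\partial_{x-1}$, we have

$$A_m=\tfrac12\sum_{p,q,r,s}A^{(m)}_{pq,rs}\,z_pz_q\partial_r\partial_s .$$

The coefficient is a signed count of histories. Four walkers start on a common site, take $2m$ steps in total, and end at $p,q,r,s$. Each step of the last two walkers contributes a minus sign. We need two consequences.

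**(W1)** On the infinite line, all histories with given endpoints have sign $(-1)^{r+s}$. Let $\ell$ be the sum of the two largest endpoints minus the sum of the two smallest. The coefficient is nonzero exactly when $2m-\ell$ is even and nonnegative. On the ring one sums over lifts of the endpoints to the line.

**(W2)** On the ring, $A^{(m)}_{pq,00}=0$ if $|p|+|q|>2m$, by the triangle inequality. It is positive if $|p|=|q|=m$, because every walker then takes a shortest path, and the last two take equally many steps.

In particular, the terms of $A_1$ that lower $n_0$ by two are $z_1^2\partial_0^2$, $z_1z_{-1}\partial_0^2$ and $z_{-1}^2\partial_0^2$, all with nonzero coefficients. Their adjoints are the terms that raise $n_0$ by two.

## III. Results

### A. Symmetry blocks

**Theorem.** *Let $L\ge5$ and $\nu=\gcd(2L,30030)$, and suppose that*

$$N\ \ge\ 150+\min\{3L/2,\ 700\nu\}. \tag{3}$$

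*Then the operators (2) form a basis of $\mathcal C$.*

Condition (3) holds for every $L\ge5$ once $N\ge2.2\times10^7$. If $L$ is a power of two or a prime above 13, then $N\ge1550$ suffices.

The theorem determines the blocks at each total momentum $Q$. The operators $\mathcal R$, $\mathcal S$ and $\mathcal{RS}$ send $Q$ to $-Q$, $Q+\pi N$ and $\pi N-Q$ respectively. The commutant within a sector is spanned by the identity and those of them that fix $Q$. These operators commute and are linearly independent on the sector. Their joint eigenspaces are therefore nonzero and irreducible, which gives Table I.

| $L$ | $N$ | $Q$ | Irreducible blocks | Labels |
|---|---|---|---|---|
| odd | any | $0$ | 2 | $\mathcal R$ |
| odd | any | other | 1 | none |
| even | even | $0,\pi$ | 4 | $\mathcal R,\mathcal S$ |
| even | even | other | 2 | $\mathcal S$ |
| even | odd | $0,\pi$ | 2 | $\mathcal R$ |
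| even | odd | $\pm\pi/2$ | 2 | $\mathcal{RS}$ |
| even | odd | other | 1 | none |

*Table I. Exact number of blocks in each momentum sector, under condition (3).*

Complex conjugation in the site basis, followed by $\mathcal R$, is an antiunitary symmetry that preserves every block and squares to one. Each block is thus in the orthogonal class. In the sector studied in Ref. [5], there are exactly two blocks when $N$ and $L$ are both even, and exactly one otherwise.

We prove the theorem in the next three subsections.

### B. Two-site states

For $0\le b\le4$, the monomials $z_j^{N-b}z_i^b$ with $i\ne j$ span a complete eigenspace of $V$. Indeed, a monomial with an occupation above $N-b$ has a larger eigenvalue, since $N-b>\binom b2$. Every other monomial has a smaller one, by strict convexity. The projector $P_b$ onto this eigenspace therefore lies in $\mathcal A$.

Label the oriented bonds by $\delta=(j,\pm)$, and let $D_b$ be the span of

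$$u_b(j,\pm)=z_j^{N-b}z_{j\pm1}^b .$$

For $b=1,2$, (W2) shows that $P_{b+2}A_1P_b$ sends $u_b(\delta)$ to a fixed nonzero multiple of $u_{b+2}(\delta)$. It annihilates the other monomials. Hence the projector $\Pi_b$ onto $D_b$ also lies in $\mathcal A$.

Any $C\in\mathcal C$ thus acts on $D_1$ and $D_2$ by $2L\times2L$ matrices $C_1$ and $C_2$. Define the permutations

$$\sigma(j,\pm)=(j,\mp),\qquad \tau(j,\pm)=(j\pm1,\mp).$$

We establish three constraints.

*(i) Both matrices commute with $\sigma$.* By (W1), $\Pi_1A_1\Pi_1$ is a constant plus a nonzero multiple of $\sigma$. By (W2), $\Pi_2A_1P_0A_1\Pi_2$ is a nonzero multiple of $1+\sigma$.

*(ii) For odd $L$, $C_1=C_2$.* Take $2m=L-1$. The operator $P_3A_m$ sends $z_0^{N-2}z_1^2$ to a multiple of $z_0^{N-3}z_1^3$, through the coefficients $A^{(m)}_{10,00}$ and $A^{(m)}_{11,01}$. In both, (W1) allows only the lift in which site 1 is placed at $1-L$, and both are positive. So $P_1A_1P_3A_m\Pi_2$ sends $u_2(\delta)$ to a fixed nonzero multiple of $u_1(\delta)$.

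*(iii) If $b,b'\in\{1,2\}$ and $b+b'\equiv N\pmod 2$, then $C_{b'}\tau=\tau C_b$.* Consider $\Pi_{b'}A_1^k\Pi_b$ with $k=(N-b-b')/2$. Each step changes any occupation by at most two. The highly occupied site can therefore change only if all $k$ steps move a pair from it to the initially occupied neighbour. This path contributes a nonzero multiple of $\tau$.

By lattice symmetry, the remaining paths contribute a combination of $1$ and $\sigma$. If $L$ is even and $b\neq b'$, this combination vanishes, because it would change the eigenvalue $(-1)^{jN+b}$ of $\mathcal S$. In the other cases it intertwines $C_b$ and $C_{b'}$, by (i) and (ii). This proves (iii).

We now count solutions. The permutations $\sigma$ and $\tau$ generate a group of order $2L$ acting freely on the oriented bonds. The matrices commuting with a free action of a group of order $r$ form a space of dimension $(2L)^2/r$.

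- For odd $L$, the matrix $C_1=C_2$ commutes with $\sigma$ and $\tau$, leaving dimension $2L$.
- For even $L$ and even $N$, each matrix does so separately, leaving dimension $4L$.
- For even $L$ and odd $N$, we have $C_2=\tau C_1\tau$, and $C_1$ commutes with $\sigma$ and $\tau\sigma\tau$. These generate a group of order $L$, again leaving dimension $4L$.

The operators (2) are linearly independent on $D_1\oplus D_2$. This is because the lattice symmetries permute the oriented bonds freely, while $\mathcal S$ has opposite signs on $u_1(\delta)$ and $u_2(\delta)$. Every $C\in\mathcal C$ therefore agrees on $D_1\oplus D_2$ with a linear combination of (2). It then agrees with that combination on

$$W=\mathcal A\,(D_1\oplus D_2).$$

It remains to prove that $W$ is the whole Hilbert space. Note that $W$ is invariant under lattice symmetries and under the spectral projectors of $V$.

### C. States with a highly occupied site

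The interaction energy lets us isolate individual processes.

**Lemma 1.** *Let $X\in\mathcal L$. Suppose all monomials of $\psi\in W$ have $n_0=a\ge120$ and all other occupations at most 28. Then the part of $X\psi$ in which $n_0$ has changed by a given amount $i$ lies in $W$.*

*If also $n_1=b$ with $24\le b\le28$, and the remaining occupations are at most 5, the same holds for the part in which $(n_0,n_1)$ has changed by a given $(i,j)$.*

*Proof.* We may take $\psi$ to be an eigenvector of $V$. A two-body process changes $V$ by $ia+e$ with $-54\le e\le60$. These ranges are disjoint for different $i$. Under the further hypotheses, the change is $ia+i(i-1)/2+jb+e'$ with $-8\le e'\le14$. At fixed $i$, these ranges are disjoint for different $j$. Spectral projectors of $V$ extract the required parts. ∎

**Lemma 2.** *$W$ contains every monomial with $n_0\ge150$ and all other occupations at most 3.*

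*Proof.* We park some bosons on site 1, use the two occupied sites to create the remaining particles, and then return the parked bosons to site 0.

Let $g$ be a homogeneous polynomial of degree $t\le N-150$ in the variables $z_x$ with $x\ne0,1$. For $0\le b\le28$, write

$$g[b]=z_0^{N-t-b}z_1^b\,g .$$

Call $g$ *reachable* if $g[b]\in W$ for $24\le b\le28$.

Suppose the occupations in $g$ are at most 5. Lemma 1 isolates the terms $z_1^2\partial_0^2$ and $z_0^2\partial_1^2$ of $A_1$, so

$$g[b]\in W\iff g[b+2]\in W\qquad(24\le b\le26). \tag{4}$$

For such $g$, it suffices to check one even and one odd $b$.

*Parking.* By definition, $1[1]$ and $1[2]$ lie in $W$. The part of $A_1\,1[b]$ that lowers $n_0$ by two consists of three monomials. Their interaction energies exceed a common value by $2b+1$, $b$ and $1$. The first monomial is $1[b+2]$, and for $b\ge1$ its energy differs from the other two. Iterating shows that $g=1$ is reachable.

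*Creating a particle.* Let $g$ be a reachable monomial with occupations at most 3 and degree $t<N-150$. We show that every $z_dg$ with $d\neq0,1$ is reachable.

Apply $A_m$ to $g[b]$, and put $a=N-t-b$. Below, all sums omit sites 0 and 1, and we drop the superscript $(m)$. The $(-2,+1)$ part is $a(a-1)(\alpha_mg)[b+1]$, where

$$\alpha_m=\sum_dA_{d1,00}\,z_d .$$

The $(-1,0)$ part is $a\,h[b]$, where

$$h=(a-1)\sum_dA_{d0,00}z_d\,g+2b\sum_dA_{d1,01}z_d\,g+\sum_{p,q,c}A_{pq,0c}z_pz_q\partial_cg .$$

The occupations in $h$ are at most 5. Repeat the operation with $(a,b)$ replaced by $(a-2,b+2)$, bring the result back to $b$ using (4), and subtract. The last sum cancels, leaving $2\beta_mg$, where

$$\beta_m=\sum_d\,(2A_{d1,01}-A_{d0,00})\,z_d .$$

Taking $b=24,25$ shows that $\alpha_mg$ and $\beta_mg$ are reachable.

The $(+1,-2)$ and $(0,-1)$ parts give in the same way $\alpha'_mg$ and $\beta'_mg$, where a prime denotes the mirror image under $x\to1-x$. For the first we use $b=26,27$. For the second we use the pairs $b=25,27$ and $b=26,28$.

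On the infinite line, (W1) gives the following supports.

| Form | Support contained in | Nonzero coefficient at |
|---|---|---|
| $\alpha'_m$ | $[2-2m,\ 2m]$ | $2m$ |
| $\alpha_m$ | $[1-2m,\ 2m]$ | $1-2m$ |
| $\beta_m$ | $[-2m,\ 2m]$ | $-2m$ |
| $\beta'_m$ | $[-2m,\ 2m+1]$ | $2m+1$ |

Take the forms in this order for $m=1,2,\dots$. Starting from $[0,1]$, each form extends the interval by one site and has a nonzero coefficient on the new site.

Stop when the interval has $L$ sites. Only orders with $2m\le(L+1)/2<L-1$ have been used, so no other lifts contribute on the ring. The forms are triangular and span all $z_d$ with $d\ne0,1$. By induction on $t$, every monomial $g$ with occupations at most 3 and $t\le N-150$ is reachable.

*Returning the parked bosons.* For $b\le23$, consider the part of $A_1g[b+2]$ that raises $n_0$ by two. It is a nonzero multiple of $g[b]$, plus multiples of $(\partial_{-1}g)[b+1]$ and $(\partial_{-1}^2g)[b+2]$. Downward induction on $b$, for all these monomials $g$ at once, gives $g[b]\in W$ for every $b\le 28$. This includes all the monomials in the lemma. ∎

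### D. Absence of further blocks

Suppose that $W$ is not the whole space. Let $n$ be the largest occupation that occurs in any monomial outside $W$. By translation invariance, it occurs on site 0.

For $X\in\mathcal L$ and any monomial $\chi$ of degree $N-n-2$,

$$X(z_0^{n+2}\chi)=\binom{n+2}{2}z_0^n\chi\,(Xz_0^2)+\text{terms divisible by }z_0^{n+1}.$$

Every monomial divisible by $z_0^{n+1}$ lies in $W$. Consequently

$$z_0^n\chi\,(Xz_0^2)\in W. \tag{5}$$

Among the monomials outside $W$ with $n_0=n$, choose $\mu$ to minimize $\sum_xn_x\sqrt{|x|}$. We claim that in $\mu$,

$$n_m+n_{-m}\le3\quad(1\le m<L/2),\qquad n_{L/2}\le1\quad(L\text{ even}). \tag{6}$$

Suppose that $n_m+n_{-m}\ge4$, and say $n_m\ge n_{-m}$. Remove two particles as follows:

- if $n_m-n_{-m}\ge4$, remove both from site $m$;
- if the difference is 2 or 3, remove one from each site;
- if the difference is 0 or 1, remove both from site $-m$.

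The result is $z_0^n\chi$, with occupations $c,c'$ on sites $\pm m$ that satisfy $|c-c'|\ge2$.

Apply (5) with $X=A_m$. By (W2) and strict concavity of the square root, every term $z_pz_q$ of $A_mz_0^2$ other than $z_m^2$, $z_mz_{-m}$ and $z_{-m}^2$ has $\sqrt{|p|}+\sqrt{|q|}<2\sqrt m$. Each such term gives a monomial in $W$, either by the choice of $\mu$ or because it contains $z_0^{n+1}$.

The three remaining monomials have nonzero coefficients. Their interaction energies exceed that of $z_0^n\chi$ by $2c+1$, $c+c'$ and $2c'+1$, which are distinct. Each therefore lies in $W$. One of them is $\mu$, a contradiction. For $m=L/2$ the argument is the same, with the single remaining term $z_m^2$. This proves (6).

Lemma 2 now forces $n\le149$, and (6) gives

$$N\le149+3L/2. \tag{7}$$

In the Appendix we derive from (5) a second bound, valid for $L>460\nu$:

$$N\le n+4+4\nu n\le153+596\nu. \tag{8}$$

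Conditions (3) and (7) together require $N\ge150+700\nu$ and $3L/2>700\nu$. Then (8) applies and gives a contradiction. Hence $W$ is the whole space, and the theorem is proved. ∎

### E. A single driving amplitude

At one value of $\kappa$, the spectral projectors of $H_{\rm eff}$ trivially commute with it, so the admissible symmetries must be restricted. It is enough to ask that their matrix elements be algebraic numbers. This includes all permutations of site or momentum Fock states, with phases that are roots of unity.

**Corollary 1.** *Assume (3), and let $\kappa\ne0$ be real and algebraic, for example $\kappa=0.9$. Any operator that commutes with $H_{\rm eff}(\kappa)$ and has algebraic matrix elements in the site Fock basis is a linear combination of (2). Moreover, no eigenvector of $H_{\rm eff}(\kappa)$ has all its components algebraic.*

*Proof.* Siegel's theorem [10] states that the values of $\mathcal J_0$ at nonzero algebraic numbers with pairwise distinct squares are algebraically independent. The coefficients $\mathcal J_0(2\kappa f)$ in (1), including $\mathcal J_0(0)=1$, are thus linearly independent over the algebraic numbers. The $X_f$ have algebraic matrix elements. The operator therefore commutes with each $X_f$, and the theorem applies.

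An algebraic eigenvector would give a rank-one projector in $\mathcal C$. But a nonzero element of $\mathcal C$ is nonzero on $D_b$ for $b=1$ or $2$, and acts identically on $D_{b+2}$. Its rank is at least two. ∎

### F. Other waveforms

Non-sinusoidal kinetic driving was studied in Ref. [11]. Replace the cosine by any bounded, nonzero periodic function of zero mean, and let $\theta$ be its zero-mean antiderivative. Averaging in the rotating frame gives

$$H_{\rm eff}(\kappa)=U\sum_{r\ge0}\frac{(-i\kappa)^r\langle\theta^r\rangle}{r!}\,\mathrm{ad}_K^rV,$$

where the brackets denote an average over one period.

**Corollary 2.** *Assume (3). If $L$ is even and all odd moments of $\theta$ vanish, the commutant of this family is spanned by the $\mathcal T^j\mathcal R^r\mathcal S^s$. Otherwise it is spanned by the $\mathcal T^j\mathcal R^r$.*

*Proof.* All even moments are positive, so the commutant is contained in $\mathcal C$. It equals $\mathcal C$ if $L$ is odd or the odd moments vanish.

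Now let $L$ be even and $\langle\theta^r\rangle\ne0$ for some odd $r$. Write a symmetry as $c_0+c_1\mathcal S$, where $c_0,c_1$ are combinations of lattice symmetries. Since $\mathcal S$ anticommutes with $\mathrm{ad}_K^rV$, we have $\mathrm{ad}_K^r(c_1V)=0$. As $\mathrm{ad}_K$ is diagonalizable, it follows that $c_1[K,V]=0$. But $P_2[K,V]u_1(\delta)$ is a nonzero multiple of $u_2(\delta)$. So $c_1$ vanishes on $D_2$, and $c_1=0$. ∎

A half-period symmetry of the drive is therefore not needed. For instance, $\cos\omega t+\cos2\omega t$ does not change sign after half a period, yet its effective Hamiltonian retains the π-reflection.

## IV. Conclusions

We have shown that the π-reflection is the only hidden symmetry of the kinetically driven Bose-Hubbard ring under condition (3). This covers all sufficiently large systems at every fixed positive filling, including unit filling. There are no further amplitude-independent conserved operators, local or nonlocal. In particular, there is no amplitude-independent fragmentation and no amplitude-independent scar state. The block counting behind the parity rule of Ref. [5] is thus exact, and Table I gives it for all momenta.

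Two limitations remain. First, we have not proved that the levels within a block follow the GOE, which is an instance of the quantum chaos conjecture. Second, our threshold is not optimized, and it does not reach the systems with $N\le12$ diagonalized in Refs. [5,6].

Some threshold is necessary. For $N=2$ and even $L$, every process in the sector $Q=\pi$ has $f=0$. There $H_{\rm eff}=UV$ has rank one, so long rings have additional symmetries. Finding the smallest admissible $N$ is an open problem.

## Appendix: Long rings

Here we prove (8), assuming $L>460\nu$. All momenta are taken modulo $2\pi$. Let

$$\mathcal Q=\{Xz_0^2:X\in\mathcal L\},$$

and let $I$ be the ideal generated by $\mathcal Q$ and all the $z_x^{n+1}$. By (5) and the definition of $n$, multiplying any degree-$(N-n)$ element of $I$ by $z_0^n$ gives an element of $W$. It therefore suffices to show that $I$ contains every form of degree greater than $4+4\nu n$.

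Let $w_k=L^{-1/2}\sum_xe^{ikx}z_x$. Let $\Gamma$ be the group of maps $k\mapsto\pm k$ for odd $L$, and $k\mapsto\pm k,\ \pi\pm k$ for even $L$. Define

$$\langle k,l\rangle=\sum_{\gamma\in\Gamma}w_{\gamma k}w_{\gamma l}.$$

Call $k$ *special* if $2\nu k=0$. There are at most $2\nu$ special momenta. Two nonspecial momenta belong to the same *class* if $\nu(k+l)=0$ or $\nu(k-l)=0$. A class has at most $2\nu$ elements, and $\Gamma$ acts freely on it because $\nu$ is even. A pair is *good* if its members are nonspecial and in different classes.

### 1. Generic frequencies

Represent a scattering process by $p=(k_1,k_2,\pi-k_3,\pi-k_4)$. Then $\sum_jp_j=0$ and $f=|\sum_j\cos p_j|$. Up to a constant, $X_fz_0^2$ is the sum of $w_{k_1}w_{k_2}$ over all processes with this value of $f$.

Call $p$ *generic* if all six of its pairs are good. Equivalently, the eight numbers $e^{\pm ip_j}$ lie in distinct cosets of the group of $\nu$th roots of unity.

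For a fixed good pair $(p_1,p_2)$, at most $14\nu$ choices of $p_3$ are nongeneric. The eight conditions $\nu(p_i\pm p_j)\ne0$ with $i\le2<j$ exclude at most $\nu$ choices each. The conditions on $2\nu p_3$, $2\nu p_4$ and $\nu(p_3-p_4)$ exclude at most $2\nu$ each.

We use Mann's theorem [12], which has also been applied to resonances of free lattice fermions [13]. It states that if a sum of $r$ roots of unity vanishes and no proper nonempty subsum does, the order of each ratio of two terms divides the product of the primes up to $r$. For $r\le16$ this product divides 30030.

Suppose that $p$ is generic and $p'$ has the same $f$. For some sign $\eta$,

$$\sum_{j,\pm}e^{\pm ip'_j}-\eta\sum_{j,\pm}e^{\pm ip_j}=0 .$$

All sixteen terms are $2L$th roots of unity. Splitting the sum into minimal vanishing subsums shows that the terms in each coset sum to zero. Each of the eight cosets containing an unprimed term must then contain a primed term. It contains exactly one, since there are only eight.

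Hence, up to a permutation and a common shift by $\pi$, we have $p'_j=\pm p_j$. The signs must all agree. Otherwise the two zero-sum conditions would give $2p_i=0$ or $2(p_i+p_j)=0$, contrary to genericity.

For even $L$, all these rearrangements are allowed processes. For odd $L$, $\pi$ is not a lattice momentum, so $(p_1',p_2')$ must be $\pm(k_1,k_2)$ or $\pm(k_3,k_4)$, in either order. For generic $p$ we conclude that

$$\langle k_1,k_2\rangle+\langle k_3,k_4\rangle\in\mathcal Q\quad(L\text{ odd}),\qquad \sum_{i<j}\langle p_i,p_j\rangle\in\mathcal Q\quad(L\text{ even}). \tag{A1}$$

### 2. Good pairs

We next show that $\langle k,l\rangle\in\mathcal Q$ for every good pair.

Let $L$ be odd. Since $L>28\nu$, we can choose two further pairs with total momentum $k+l$ such that any two of the three pairs form a generic process. The three relations (A1) then isolate $\langle k,l\rangle$.

Let $L$ be even, and let $\varphi$ be a linear functional on quadratic forms that vanishes on $\mathcal Q$. Set $g(k,l)=\varphi(\langle k,l\rangle)$ for good pairs and $g=0$ otherwise, and let $M=\max|g|$. The function

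$$e(p)=\sum_{i<j}g(p_i,p_j)$$

vanishes for generic $p$, and $|e|\le6M$ everywhere.

Let $u(k)$ be the average of $g(k,l)$ over $l$. Let $v(P)$ be the average of $g(l,P-l)$ over $l$, and $\bar g$ the overall average. Note that $v(-P)=v(P)$. Averaging uniformly over zero-sum quadruples gives

$$\begin{aligned}
e_{12}(k,l)&:=\mathbb E[e\mid p_1=k,\ p_2=l]=g(k,l)+2u(k)+2u(l)+v(k+l),\\
e_1(k)&:=\mathbb E[e\mid p_1=k]=3u(k)+3\bar g,\\
e_+(P)&:=\mathbb E[e\mid p_1+p_2=P]=2v(P)+4\bar g,\\
e_0&:=\mathbb E[e]=6\bar g .
\end{aligned}$$

Therefore

$$g(k,l)=e_{12}(k,l)-\tfrac23e_1(k)-\tfrac23e_1(l)-\tfrac12e_+(k+l)+e_0. \tag{A2}$$

Take $(k,l)$ good. In each average in (A2), the pair $(p_1,p_2)$ fails to be good with probability at most $6\nu/L$. So $p$ is nongeneric with probability at most $20\nu/L$. The absolute values of the coefficients in (A2) sum to $23/6$, giving

$$M\le\frac{23}{6}\cdot6M\cdot\frac{20\nu}{L}=\frac{460\nu}{L}M .$$

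Thus $M=0$ for every $\varphi$, which proves the claim.

### 3. Degree bound

Keep the special $w_k$ as variables. On each nonspecial orbit of $\Gamma$, change to the variables

$$y_{k,\xi}=\sum_{\gamma}\xi(\gamma)\,w_{\gamma k},$$

where $\xi$ runs over the at most four characters of $\Gamma$. If $k$ and $l$ belong to different classes, then

$$y_{k,\xi}\,y_{l,\xi}=\sum_\gamma\xi(\gamma)\langle k,\gamma l\rangle\in I. \tag{A3}$$

Suppose some monomial of degree $s$ in these variables lies outside $I$. Choose one in which the number $r\le4$ of characters represented is as large as possible. Let $\rho$ be the product of one of its $y$-factors for each represented character.

Let $\Sigma$ consist of the special variables and, for each represented character, the variables with that character in the class of the chosen factor. Then $|\Sigma|\le2\nu+2\nu=4\nu$.

Any degree-$s$ monomial divisible by $\rho$ and by a variable outside $\Sigma$ lies in $I$. This follows from (A3) if the character of that variable is represented, and from the maximality of $r$ otherwise. So for a form $h$ of degree $s-r$, the residue of $\rho h$ modulo $I$ depends only on the restriction of $h$ obtained by setting the variables outside $\Sigma$ to zero.

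The restrictions of the $z_x$ span the linear forms in $\Sigma$. Choose $|\Sigma|$ of them as a basis. Every monomial of degree greater than $n|\Sigma|$ in this basis contains an $(n+1)$th power, and all the $z_x^{n+1}$ lie in $I$. If $s-r>n|\Sigma|$, then every $\rho h$ lies in $I$, a contradiction.

Hence $s\le4+4\nu n$, which proves (8). ∎
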